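\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\te}{\theta}
\newcommand{\py}{\partial_y}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Non-diffusive limit for the Boussinesq model]
{The non-diffusive limit of stationary measures for the Boussinesq
equations under random heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H15, 35Q35; Secondary 37L40, 76D50, 76R10}
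\keywords{Boussinesq equations, stationary measures, Kuksin measures,
fluctuation-dissipation limit, stochastic averaging, stratification}

\begin{abstract}
The two-dimensional Boussinesq system with fixed viscosity, prescribed heat
flux on the plates and random internal heating is studied in Kuksin's scaling,
where the thermal diffusivity and the variance of the noise vanish at the same
rate. Its stationary measures are proved to have a unique limit, which is the
stationary law of an explicit one-dimensional singular stochastic equation.
The limit is carried by strictly stable stratifications, even if the layer is
heated from below. The proof combines weak convergence of the rescaled
fluctuations with a balance law for the rearranged temperature.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A fluid equation without diffusion has a great many invariant measures, and
the equation alone does not say which of them describes a real flow.
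Kuksin \cite{K} proposed a selection rule: restore a diffusion of size $\ka$,
add a noise of size $\sqrt\ka$, and let $\ka\to0$ in the stationary measures.
The two perturbations balance each other, so that these measures are tight.
The main questions left by this construction are whether the limit is unique
and which states it charges.

For the two-dimensional Euler equation, the limit points are non-degenerate in
several senses \cite[Chapter 5]{KS} and are carried by bounded vorticities
\cite{GSV}. It is suggested in \cite{GSV}, on heuristic grounds, that they
might be carried by equilibria. The same question is asked in \cite{FS} for the
surface quasi-geostrophic equation. The limit has been identified for passive
scalars in shear flows and in relaxation enhancing flows \cite{BCG}, where the
problem is linear. Effective equations for the slow variables are known for the
KdV equation \cite{KP}, which is integrable, and for a finite-dimensional
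Galerkin model with additional random stirring \cite{SW}. Apart from special
forcings which have a Gaussian stationary measure, we know of no nonlinear
fluid equation for which the limit has been determined.

In this paper we determine it for the two-dimensional Boussinesq system in a
layer $0<y<1$. The viscosity is fixed, the temperature gradient on both plates
is $-J$, and the noise $W$ is an internal heat source. Related stochastic models
have been shown to be ergodic for fixed parameters \cite{FGRT,FGRW}. Without
thermal diffusion the velocity is known to relax to zero (see \cite{DWZZ} for
stress-free walls), and it is not hard to see that every limit point is carried
by states of rest $u=0$, $\te=v(y)$. But every profile $v$ gives such a state,
and the problem is to find which profiles are selected.

We prove that the stationary measures converge, in the strong $H^1$ topology
and without extracting a subsequence, to the unique stationary law of
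\begin{equation}\label{limit}
dv=\py\Big(\py v+J-\frac{\e(y)}{\py v}\Big)dt+d\overline W,\qquad \py v>0,
\end{equation}
where the bracket vanishes at $y=0$ and $y=1$ in the weak sense
(Theorem \ref{main}). Here $\overline W$ is the horizontal average of $W$, and
$2\e(y)$ is the variance per unit time of $W-\overline W$ at height $y$.
The drift in \eqref{limit} is the negative $L^2$ gradient of the convex
functional $\int_0^1(\frac12w^2+Jw-\e\log w)\,dy$, where $w=\py v$. It does not
depend on the viscosity. If $\overline W=0$, the limit is the Dirac mass at the
profile with gradient
\begin{equation}\label{wstar}
w_*(y)=\tfrac12\Big(\sqrt{J^2+4\e(y)}-J\Big).
\end{equation}
Thus a noise of arbitrarily small fixed strength makes the temperature increase
with height in the limit, however strongly the layer is heated from below.
No part of the thermal dissipation escapes to small scales.

The term $\e/\py v$ is the heat flux carried by the fluctuations. Freezing the
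mean profile and averaging the flux over the linearized fluctuations is a
familiar closure in geophysical fluid dynamics \cite{BNT,FF}, and the balance
between flux times gradient and thermal dissipation goes back to Osborn and Cox
\cite{OC}. To justify such a closure for arbitrary stationary solutions, one
faces two obstacles. The mean gradient is only square integrable and has no
sign a priori. Moreover, the flux is quadratic in fluctuations which converge
only weakly, so that part of it could be carried by small scales or by rare
overturning events.

Our method is to bound the viscous dissipation from both sides. As in the
occupation measure approach to averaging \cite{Ku}, the weak limit of the
fluctuations is stationary for the system linearized about $v$. This forces
$\py v>0$ and gives the lower bound $\E\int\e/\py v$. The symmetry of this
linearization and its unstable modes were used in \cite{FP} to bound the Nusselt
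number from below at infinite Prandtl number; we construct the unstable mode by
the variational device of \cite{GT}. For the upper bound we apply It\^o's
formula to a smooth version of the potential energy of the rearranged
temperature, the background potential energy of \cite{WLRD}, which advection
leaves unchanged. The two bounds coincide, and so the rescaled velocity
converges strongly. The argument needs a fixed viscosity and a noise which
excites all vertical modes of at least one horizontal mode. It does not answer
the questions of \cite{GSV,FS} for the Euler and quasi-geostrophic equations.

The model and the assumptions are described in \S\ref{s2}, and estimates uniform
in $\ka$ are obtained in \S\ref{s3}. The heat flux is averaged in \S\ref{s4}.
The limit measure is identified in \S\ref{s5}.

\section{Mathematical formulation}\label{s2}

Let $D=(\R/l\mathbb Z)\times(0,1)$, with points $x=(x_1,y)$ and vertical unit
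vector $e$. Lebesgue measure on $D$ is normalized to have mass one.
We write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and the norm of
$L^2$, and $\bar f(y)$ for the average of $f$ over $x_1$. Functions of $y$ are
also regarded as functions on $D$. Fix $\nu>0$ and $J\in\R$. For $0<\ka\le1$
consider
\begin{align}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=\te e,
 \qquad\nabla\cdot u=0,\label{eq1}\\
&d\te+u\cdot\nabla\te\,dt=\ka\Delta\te\,dt+\sqrt\ka\,dW,\label{eq2}\\
&u=0\quad\text{and}\quad\py\te=-J\qquad\text{for }y\in\{0,1\}.\label{eq3}
\end{align}
The case $J>0$ is B\'enard convection with prescribed flux, and $J=0$
corresponds to insulating plates. The mean of $\te$ is conserved, and we take it
to be zero. The noise is $W=\sum_k\s_k\beta_k$, where the $\beta_k$ are
independent Brownian motions. Set
\[
\tilde\s_k=\s_k-\bar\s_k,\qquad
\e=\frac12\sum_k\overline{\tilde\s_k^2},\qquad
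B=\frac12\sum_k|\s_k|^2=\int_0^1\e\,dy+\frac12\sum_k|\bar\s_k|^2 .
\]
A \emph{horizontal mode} is one of the functions $\cos(2\pi jx_1/l)$,
$\sin(2\pi jx_1/l)$ with $j\ge1$. The following is assumed throughout.

\medskip
\noindent\textbf{Assumption A:}\\
\textbf{(A.1)} Each $\s_k$ has mean zero on $D$, and
$\sum_k\|\s_k\|_{C^1}^2<\infty$.\\
\textbf{(A.2)} $\inf_y\e(y)>0$.\\
\textbf{(A.3)} There is a horizontal mode $h_0$ such that the functions
$\overline{\s_kh_0}$ span a dense subspace of $L^2(0,1)$.
\medskip

These conditions hold when the $\s_k$ are the nonconstant Neumann eigenfunctions
multiplied by nonzero, rapidly decreasing coefficients. They also hold for the
family $b_j\cos(2\pi x_1/l)\cos(\pi jy)$, $j\ge0$, if all $b_j\ne0$ and
$\sum j^2b_j^2<\infty$; in this case $\overline W=0$.

Let $V$ be the space of divergence-free fields in $H^1_0(D)^2$, with scalar
product and norm
\[
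a(\phi,\psi)=\nu(\nabla\phi,\nabla\psi),\qquad\|\phi\|^2=a(\phi,\phi).
\]
Let $H$ be its closure in $L^2(D)^2$. A dot over a function space denotes the
subspace of functions with mean zero. For $g\in L^2(D)^2$ define $Kg\in V$ by
$a(Kg,\phi)=(g,\phi)$ for all $\phi\in V$. The operator $K$ is compact,
self-adjoint and positive on $V$. We use the classical inequalities
\begin{equation}\label{ineq}
\|Kg\|_{H^2}\le C|g|,\qquad\|\phi\|_{L^4}^2\le C|\phi|\,\|\phi\|,
\quad\phi\in V.
\end{equation}
Constants denoted by $C$ or $c$ do not depend on $\ka$ or on the solution.

The space $V$ is the direct sum of the shear flows $(g(y),0)$ and of
\[
V_0=\{\phi\in V:\bar\phi=0\}
=\{\nabla^\perp\chi:\chi\in H^2_0(D),\ \bar\chi=0\},
\qquad\nabla^\perp=(-\py,\partial_1).
\]
An element of $V_0$ is determined by its vertical component $\phi_2$. Every
function in $C_c^\infty(D)$ with zero horizontal average is such a component.
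We call the corresponding fields \emph{smooth}; they are dense in $V_0$.
In turn, $V_0$ is the sum over all horizontal modes $h$ of the spaces
\[
V^h=\{\phi\in V_0:\phi_2=\chi(y)h(x_1),\ \chi\in H_0^2(0,1)\}.
\]
These spaces and the space of shear flows are mutually orthogonal for $a$, for
$(\cdot,\cdot)$, and for each of the forms
\begin{equation}\label{mw}
m_w(\phi,\psi)=\int_Dw(y)\,\phi_2\psi_2\,dx,\qquad w\in L^2(0,1).
\end{equation}
Since $V$ is compactly embedded in $L^4$, the form $m_w$ is represented on $V$
by a compact self-adjoint operator.

For $f\in C^2([0,1])$ and $\phi\in V$, write $\phi-\bar\phi=\nabla^\perp\chi$ as
above and set $T_f\phi=\nabla^\perp(f\chi)$. Then $T_f:V\to V_0$ is bounded,
$(T_f\phi)_2=f\phi_2$, and $T_1$ is the orthogonal projection onto $V_0$.

We now replace $t$ by $t/\ka$, which does not change the stationary measures.
With a new Wiener process of the same law, still denoted by $W$, the system
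\eqref{eq1}--\eqref{eq3} reads
\begin{align}
\ka\,d(u,\phi)&=\big[-a(u,\phi)+(u\cdot\nabla\phi,u)+(\te,\phi_2)\big]dt,
\label{w1}\\
d(\te,g)&=\big[\ka^{-1}(\te,u\cdot\nabla g)-(\nabla\te+Je,\nabla g)\big]dt
+(g,dW),\label{w2}
\end{align}
for $\phi\in V$ and $g\in H^1(D)$. In the unknowns $u$ and $\te+J(y-\frac12)$,
this is a two-dimensional hydrodynamical system in the sense of \cite{CM}; see
also \cite{DM} for the B\'enard problem with prescribed temperatures. Hence for
each initial datum in $H\times\dot L^2$ it has a unique solution, with paths in
$C([0,T];H\times\dot L^2)\cap L^2(0,T;V\times\dot H^1)$ for all $T$. The usual
Gronwall estimate for the difference of two solutions gives the Feller property.

Finally, introduce the rescaled fluctuations
\[
U=\ka^{-1/2}u\in V,\qquad\zeta=\ka^{-1/2}K(\te e)\in V_0,
\]
so that $a(\zeta,\phi)=\ka^{-1/2}(\te,\phi_2)$ for $\phi\in V$.
From \eqref{w1} and \eqref{w2} we get, for $\phi,\psi\in V$ and
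$f\in C^3([0,1])$,
\begin{align}
\ka\,d\,a(\zeta,\phi)&=\big[(\te,U\cdot\nabla\phi_2)
-\sqrt\ka\,(\nabla\te+Je,\nabla\phi_2)\big]dt+\sqrt\ka\,(\phi_2,dW),\label{f1}\\
\ka\,d(U,\psi)&=\big[a(\zeta-U,\psi)+\sqrt\ka\,(U\cdot\nabla\psi,U)\big]dt,
\label{f2}\\
d(\te,f)&=\big[a(\zeta,T_{f'}U)-(\py\te+J,f')\big]dt+(f,d\overline W).
\label{slow}
\end{align}

\section{A priori bounds}\label{s3}

In this section It\^o's formula is applied to quadratic forms and to the
functional $\Phi$ of Lemma \ref{sorted}. Each of them has a first derivative
which maps $V\times\dot H^1$ continuously into itself with linear growth, and a
second derivative which is bounded and strongly continuous on $H\times\dot L^2$.
The formula is therefore obtained by projecting the solution on finitely many
Stokes and Neumann eigenfunctions and passing to the limit.

\begin{theorem}\label{apriori} (A priori bounds)\\
For every $\ka\in(0,1]$ there is a stationary measure. Every stationary solution
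satisfies
\begin{equation}\label{bound}
\E\big[(1+|u|^2+|\te|^2)(1+\|U\|^2+|\nabla\te|^2)\big]+\E\|\zeta\|^2\le C,
\end{equation}
and
\begin{align}
\E\|U\|^2&=J+\E\int_D\py\te\,dx,\label{bal1}\\
\E|\nabla\te|^2+J\,\E\int_D\py\te\,dx&=B.\label{bal2}
\end{align}
\end{theorem}

\begin{proof}
Equations \eqref{w1} and \eqref{w2} give
\begin{align}
d\big[\tfrac12|u|^2-(\te,y)\big]
&=\Big[-\|U\|^2+J+\int_D\py\te\,dx\Big]dt-(y,dW),\label{i1}\\
d|\te|^2&=2\Big[B-|\nabla\te|^2-J\int_D\py\te\,dx\Big]dt+2(\te,dW).\label{i2}
\end{align}
Set $\cH=1+\frac12|u|^2+|\te|^2-(\te,y)$ and
$\mathcal D=\|U\|^2+|\nabla\te|^2$. Then $\cH$ is comparable to
$1+|u|^2+|\te|^2$, and $\cH\le C(1+\mathcal D)$ by Poincar\'e's inequality.
The drift of $\cH$ is at most $C-c(\cH+\mathcal D)$, and its quadratic variation
grows at rate at most $C\cH$. So the drift of $\cH^2$ is at most
$C-c\,\cH(1+\mathcal D)$. By localization, for any deterministic initial datum,
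\[
\limsup_{T\to\infty}\frac1T\,\E\int_0^T\cH(1+\mathcal D)\,dt\le C.
\]
The Krylov--Bogolyubov argument yields a stationary measure. Given any
stationary measure, replace the integrand by its minimum with $N$, integrate
over the initial datum and use Fatou's lemma. Letting $N\to\infty$ gives the
bound on the first term of \eqref{bound}. Taking expectations in \eqref{i1} and
\eqref{i2} then proves \eqref{bal1} and \eqref{bal2}.

It remains to bound $\zeta$, which is square integrable for fixed $\ka$.
Apply It\^o's formula to $(U,\zeta)=a(\zeta,KU)$. By \eqref{f1}, \eqref{f2} and
stationarity,
\begin{align*}
\E\|\zeta\|^2=\E\Big[&a(U,\zeta)-\sqrt\ka\,(U\cdot\nabla\zeta,U)
-(\te,U\cdot\nabla(KU)_2)\\
&+\sqrt\ka\,(\nabla\te+Je,\nabla(KU)_2)\Big].
\end{align*}
By \eqref{ineq}, the expression in brackets is at most
\[
C(1+|u|)\|U\|\,\|\zeta\|+C|\te|\,\|U\|^2+C(1+|\nabla\te|)\|U\|.
\]
Young's inequality and the first part of \eqref{bound} complete the proof.
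\end{proof}

For a nondecreasing profile $v$ with mean zero, the quantity $(v,y)$ equals
$\frac14\iint|v(y)-v(y')|\,dy\,dy'$, which depends only on the distribution of
$v$. The next lemma is the balance law for a smoothed form of this double
integral. Fix an even probability density $\eta\in C_c^\infty(-1,1)$, set
$\eta_\delta=\delta^{-1}\eta(\cdot/\delta)$, and define
\[
R_\delta[\te](x)=\int_D\eta_\delta\big(\te(x)-\te(x')\big)\,dx'.
\]

\begin{lemma}\label{sorted}
For $\delta>0$, every stationary solution satisfies
\begin{multline}\label{gini}
\E\int_DR_\delta[\te]\,\big(|\nabla\te(x)|^2+J\py\te\big)\,dx\\
=\frac14\sum_k\E\iint_{D^2}\eta_\delta\big(\te(x)-\te(x')\big)
\big(\s_k(x)-\s_k(x')\big)^2dx\,dx'.
\end{multline}
\end{lemma}

\begin{proof}
Let $g$ be even with $g''=\eta_\delta$, and let
$\Phi(\te)=\frac12\iint g(\te(x)-\te(x'))\,dx\,dx'$. Then
$D\Phi(\te)(x)=G(\te(x))$, where $G(s)=\int_Dg'(s-\te(x'))\,dx'$. Hence
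\[
(u\cdot\nabla\te,D\Phi(\te))=0,\qquad
\nabla D\Phi(\te)=R_\delta[\te]\nabla\te .
\]
The right side of \eqref{gini} is $\frac12\sum_k\E\,D^2\Phi(\te)(\s_k,\s_k)$.
As $g'$ and $g''$ are bounded, all terms in It\^o's formula are integrable, and
stationarity gives \eqref{gini}.
\end{proof}

\section{Averaging}\label{s4}

Let $\ka_n\to0$ and let $(u_n,\te_n)$ be corresponding stationary solutions.
Fix $0\le s<t$ and $\cF_s$-measurable random variables $Z_n$ with $|Z_n|\le1$.
Let $\tau$ be an independent time, uniformly distributed on $[s,t]$. By
\eqref{bound}, the laws of
\[
\big(Z_n,\te_n(\tau),\zeta_n(\tau),U_n(\tau)\big)
\]
are tight when the last three components are given the strong $L^2$ topology.
We pass to a subsequence and use Skorokhod's theorem, so that these variables
converge almost surely to some $(Z,v,\zeta,U)$. The argument $\tau$ is dropped
from the notation. Again by \eqref{bound},
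\begin{equation}\label{conv}
\te_n\rightharpoonup v\ \text{in }L^2(\Omega;\dot H^1),\qquad
\zeta_n\rightharpoonup\zeta,\quad U_n\rightharpoonup U\ \text{in }L^2(\Omega;V),
\end{equation}
and $\zeta\in V_0$. For smooth $\phi\in V_0$ we have
$(\te_n,\phi_2)=\sqrt{\ka_n}\,a(\zeta_n,\phi)\to0$. Thus $v$ depends on $y$ only.

Write $w=\py v$ and $m=m_w$. Let $\hE$ denote integration with respect to a
regular conditional distribution of $(\zeta,U)$ given $(Z,v)$. Almost surely,
$\hE(\|\zeta\|^2+\|U\|^2)<\infty$. Finally, set
\[
Q(\phi,\psi)=\sum_k(\s_k,\phi_2)(\s_k,\psi_2),\qquad
c_j(y)=\sqrt2\cos(\pi jy),\quad j\ge1.
\]

\begin{lemma}\label{frozen}
Almost surely, for all $\phi,\psi\in V_0$,
\begin{equation}\label{star}
2\,\hE\Big[\big(a(\zeta,\phi)+(U,\psi)\big)
\big(m(U,\phi)-a(\zeta-U,\psi)\big)\Big]=Q(\phi,\phi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi,\psi$ be smooth, $q\in C_c^2(\R)$ and $G\in C_c^2(\R^{N+1})$. On the
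original probability space, consider on $[s,t]$ the processes
\[
X_n=a(\zeta_n,\phi)+(U_n,\psi),\qquad
S_n=\big(Z_n,(\te_n,c_1),\dots,(\te_n,c_N)\big).
\]
By \eqref{slow} and \eqref{bound}, the drift of $S_n$ is bounded in
$L^1(\Omega)$, and its diffusion coefficients are fixed constants. The terms with
a factor $\sqrt\ka$ in the drifts of \eqref{f1} and \eqref{f2} are
$O(\sqrt{\ka_n})$ in $L^1(\Omega)$. The cross variation of $S_n$ and $X_n$ is
$O(\ka_n^{-1/2})$. Hence It\^o's formula for $\ka_nG(S_n)q(X_n)$ between $s$ and
$t$ gives, for the values at time $\tau$,
\begin{multline*}
\E\Big[G(S_n)\Big\{q'(X_n)\big[(\te_n,U_n\cdot\nabla\phi_2)
+a(\zeta_n-U_n,\psi)\big]\\
+\tfrac12q''(X_n)Q(\phi,\phi)\Big\}\Big]=O(\sqrt{\ka_n}).
\end{multline*}
The integrand is bounded in $L^2(\Omega)$ by \eqref{bound}. It is a continuous
function of $(Z_n,\te_n,\zeta_n,U_n)$ for the $L^2$ topology, because $\phi$ and
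$\psi$ are smooth. So we may pass to the limit. Since
$(v,U\cdot\nabla\phi_2)=-m(U,\phi)$, and since $G$ and $N$ are arbitrary, we
obtain with $X=a(\zeta,\phi)+(U,\psi)$
\[
\hE\Big[q'(X)\big(a(\zeta-U,\psi)-m(U,\phi)\big)
+\tfrac12q''(X)Q(\phi,\phi)\Big]=0\quad\text{a.s.}
\]
Choose a sequence of such $q$, equal to $r^2$ on intervals increasing to $\R$,
with $|q'(r)|\le C|r|$ and $|q''|\le C$. Dominated convergence gives
\eqref{star}. Outside one null set this holds for a countable dense set of pairs
$(\phi,\psi)$, and both sides are continuous on $V_0\times V_0$.
\end{proof}

Since the null set does not depend on the test fields, these may be chosen to
depend on $v$.

\begin{prop}\label{flux} (Stratification and flux)\\
Almost surely, $w>0$ almost everywhere, and for every $f\in C^2([0,1])$,
\begin{equation}\label{fluxeq}
\hE\,a(\zeta,T_fU)=\int_0^1\frac{f\e}{w}\,dy,\qquad
\hE\|T_1U\|^2=\int_0^1\frac\e w\,dy.
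\end{equation}
In particular, $\E\int_0^1w^{-1}dy<\infty$.
\end{prop}

\begin{proof}
Fix a value of $(Z,v)$ for which Lemma \ref{frozen} holds.

\smallskip\noindent\textbf{Step 1:}
We show that $w\ge0$. Otherwise $\int w\chi^2dy<0$ for some
$\chi\in C_c^\infty(0,1)$. With $h_0$ as in (A.3), set
\[
\lambda(\gamma)=\inf\big\{\gamma^2|\phi|^2+m(\phi,\phi):
\phi\in V^{h_0},\ \|\phi\|=1\big\},\qquad\gamma\ge0.
\]
This function is continuous and bounded below, and $\lambda(0)<0$. Hence
$\lambda(\gamma)=-\gamma$ for some $\gamma>0$. A negative infimum of the spectrum
of a compact self-adjoint operator is an eigenvalue. So there is
$\phi\in V^{h_0}\setminus\{0\}$ such that
\[
\gamma^2(\phi,\phi')+\gamma\,a(\phi,\phi')+m(\phi,\phi')=0
\]
for all $\phi'\in V^{h_0}$, and then for all $\phi'\in V$ by orthogonality.
Take $\psi=\gamma\phi$ in \eqref{star}. The second factor is then $-\gamma$
times the first, so that $Q(\phi,\phi)\le0$. But $Q(\phi,\phi)>0$ by (A.3), a
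contradiction.

\smallskip\noindent\textbf{Step 2:}
We show that $w>0$. Let $(\phi^j)$ be an orthonormal basis of $V_0$ which
diagonalizes $m$, with eigenvalues $m_j\ge0$. Set
\[
N_{ij}=\hE\big[a(\zeta,\phi^i)\,a(U,\phi^j)\big],\qquad
Q_{ij}=Q(\phi^i,\phi^j).
\]
Taking $\psi=0$ in \eqref{star} and polarizing, we find
\begin{equation}\label{lyap}
m_jN_{ij}+m_iN_{ji}=Q_{ij}.
\end{equation}
In particular $(\s_k,\phi_2^j)=0$ whenever $m_j=0$, and the numbers
$A_k=\sum_{j:\,m_j>0}(\s_k,\phi^j_2)^2/m_j$ satisfy
\[
\sum_kA_k=2\sum_{j:\,m_j>0}N_{jj}\le2\,\hE\big(\|\zeta\|\,\|U\|\big)<\infty.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{dual}
(\tilde\s_k,g)^2\le A_k\int_Dwg^2\,dx
\end{equation}
whenever $g=\phi_2$ with $\phi\in V_0$. These functions are dense in
$\{g\in L^2((1+w)dx):\bar g=0\}$. Indeed, $C_c^\infty(D)$ is dense in
$L^2((1+w)dx)$, and $g\mapsto g-\bar g$ is a contraction of that space. So
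\eqref{dual} applies to $g=\tilde\s_k/(w+\delta)$ with $\delta>0$, and gives
$\int_D\tilde\s_k^2/(w+\delta)\,dx\le A_k$. Summing over $k$ and letting
$\delta\to0$, we get $\int_0^1\e/w\,dy<\infty$. By (A.2), $w>0$ almost
everywhere.

\smallskip\noindent\textbf{Step 3:}
We compute the flux. By Step 2, all $m_j$ are positive. Let
$\cL=\{g\in L^2(w\,dx):\bar g=0\}$, with scalar product
$\langle\cdot,\cdot\rangle$. The map $\phi\mapsto\phi_2$ is continuous from
$V_0$ to $\cL$ and has dense range. Hence the functions
$\xi_j=\phi_2^j/\sqrt{m_j}$ form an orthonormal basis of $\cL$. The functions
$g_k=\tilde\s_k/w$ belong to $\cL$, with
$\sum_k\langle g_k,g_k\rangle=2\int_0^1\e/w\,dy$, and
\[
Q_{ij}=\sqrt{m_im_j}\,\sum_k\langle g_k,\xi_i\rangle\langle g_k,\xi_j\rangle .
\]
Put $f_{ij}=\langle f\xi_i,\xi_j\rangle=f_{ji}$. Then
\[
m_i\,a(\phi^i,T_f\phi^j)=m(\phi^i,T_f\phi^j)=\sqrt{m_im_j}\,f_{ij}.
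\]
Let $\Pi_N$ and $\Pi_N'$ be the orthogonal projections onto the span of the first
$N$ vectors $\phi^j$ in $V$ and $\xi_j$ in $\cL$, respectively. By symmetry and
\eqref{lyap},
\begin{align*}
\hE\,a(\Pi_N\zeta,T_f\Pi_NU)
&=\sum_{i,j\le N}\frac{f_{ij}}{\sqrt{m_im_j}}\,m_jN_{ij}
=\frac12\sum_{i,j\le N}\frac{f_{ij}\,Q_{ij}}{\sqrt{m_im_j}}\\
&=\frac12\sum_k\langle f\,\Pi_N'g_k,\Pi_N'g_k\rangle .
\end{align*}
Letting $N\to\infty$ proves the first identity in \eqref{fluxeq}.

Next take $\phi=0$ in \eqref{star}, and let $\psi$ run through an orthonormal
basis of $V_0$ made of eigenvectors of $K$. Then $(U,\psi)=a(U,K\psi)$ is a
positive multiple of $a(U,\psi)$, so that
$\hE[a(U,\psi)\,a(\zeta-U,\psi)]=0$. Summation gives
$\hE\|T_1U\|^2=\hE\,a(\zeta,T_1U)$, which is the second identity. The last
assertion follows from it and from (A.2).
\end{proof}

So far only the weak limit of the fluctuations has been described. We now show
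that it accounts for the whole viscous dissipation.

\begin{prop}\label{strong} (Strong convergence)\\
The sequence $U_n$ converges to $U$ strongly in $L^2(\Omega;V)$, and
\begin{equation}\label{diss}
\lim_n\E\|U_n\|^2=J+\E\int_0^1w\,dy=\E\int_0^1\frac\e w\,dy.
\end{equation}
For every $f\in C^2([0,1])$,
\begin{equation}\label{fluxlim}
\lim_n\E\big[Z_n\,a(\zeta_n,T_fU_n)\big]
=\E\Big[Z\int_0^1\frac{f\e}w\,dy\Big].
\end{equation}
\end{prop}

\begin{proof}
Fix $\delta>0$ and let $n\to\infty$ in \eqref{gini}. The weights
$R_\delta[\te_n]$ are nonnegative, uniformly bounded, and converge in measure on
$\Omega\times D$ to $R_\delta:=R_\delta[v]$. By \eqref{conv},
$R_\delta[\te_n]^{1/2}\py\te_n$ converges weakly to $R_\delta^{1/2}w$. On the
right side we use dominated convergence and then average over both horizontal
variables. This gives
\begin{equation}\label{ginilim}
\E\int_0^1R_\delta\,(w^2+Jw)\,dy\le\E\int_0^1R_\delta\,\e\,dy+\E\,r_\delta,
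\end{equation}
where
\[
r_\delta=\frac14\iint\eta_\delta\big(v(y)-v(y')\big)
\sum_k\big(\bar\s_k(y)-\bar\s_k(y')\big)^2dy\,dy'.
\]

By Proposition \ref{flux}, $v$ is absolutely continuous with almost everywhere
positive derivative. The image of Lebesgue measure under $v$ therefore has a
density $\rho$, and
\[
\rho(v(y))=\frac1{w(y)}\ \text{ a.e.},\qquad
|\rho|^2=\int_0^1\frac{dy}{w},\qquad R_\delta=(\eta_\delta*\rho)\circ v,
\]
where $|\rho|$ is the norm in $L^2(\R)$. Note that $\E|\rho|^2<\infty$.
We let $\delta\to0$ in each term of \eqref{ginilim}.

By Lebesgue's differentiation theorem, $R_\delta\to1/w$ almost everywhere, so
Fatou's lemma gives $\liminf\E\int R_\delta w^2dy\ge\E\int w\,dy$. Next,
\[
\int_0^1R_\delta w\,dy=\int_{v(0)}^{v(1)}\eta_\delta*\rho\,ds
\]
lies in $[0,1]$ and tends to $1$. Also
\[
\int_0^1R_\delta\,\e\,dy
=\int(\eta_\delta*\rho)\,\rho\,(\e\circ v^{-1})\,ds
\longrightarrow\int_0^1\frac\e w\,dy,
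\]
and these integrals are bounded by $|\rho|^2\sup\e$. Finally,
$|y-y'|^2\le|\rho|^2|v(y)-v(y')|$ by the Cauchy--Schwarz inequality. So (A.1)
gives $r_\delta\le C|\rho|^2\min(1,\delta|\rho|^2)$, and $\E\,r_\delta\to0$.
We conclude that
\[
J+\E\int_0^1w\,dy\le\E\int_0^1\frac\e w\,dy.
\]

Combining this inequality with \eqref{conv}, \eqref{bal1} and \eqref{fluxeq},
we obtain
\begin{align*}
\E\|U\|^2\le\lim_n\E\|U_n\|^2&=J+\E\int_0^1w\,dy\\
&\le\E\int_0^1\frac\e w\,dy=\E\|T_1U\|^2\le\E\|U\|^2.
\end{align*}
Equality holds throughout, which proves \eqref{diss} and the strong convergence.
Now $Z_nT_fU_n\to ZT_fU$ strongly and $\zeta_n\rightharpoonup\zeta$ weakly in
$L^2(\Omega;V)$. Hence \eqref{fluxlim} follows from \eqref{fluxeq}.
\end{proof}

\section{The non-diffusive limit}\label{s5}

A function in $\dot L^2(0,1)$ is identified with the sequence of its coefficients
in the basis $(c_j)$. For $w>0$ write $\Gamma(w)=w+J-\e/w$.

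\begin{defn}\label{def}
Let $\mu$ be a probability measure on $\dot H^1(0,1)$. A stationary solution of
\eqref{limit} with law $\mu$ is a continuous adapted $\R^\N$-valued process $v$,
on a filtered probability space carrying a Wiener process distributed as
$\overline W$, with the following properties, where $w=\py v$.\\
\indent\textbf{Positivity.} For every $t$, $v(t)$ has law $\mu$, $w(t)>0$ almost
everywhere almost surely, and $\E\int_0^1(w^2+w^{-1})\,dy<\infty$.\\
\indent\textbf{Energy inequality.} $\E\int_0^1(w^2+Jw)\,dy\le B$.\\
\indent\textbf{Equation.} Almost surely, for all $j\ge1$ and $t\ge0$,
\begin{equation}\label{weak}
(v(t),c_j)=(v(0),c_j)-\int_0^t\!\int_0^1\Gamma(w)\,c_j'\,dy\,dr
+(\overline W(t),c_j).
\end{equation}
\end{defn}

\begin{prop}\label{exist} (Limit points)\\
Let $\ka_n\to0$ and let $(u_n,\te_n)$ be stationary solutions such that the law
of $\te_n(0)$ converges weakly on $\dot L^2(D)$ to $\mu$. Then \eqref{limit} has
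a stationary solution with law $\mu$.
\end{prop}

\begin{proof}
Apply the results of \S\ref{s4} with $Z_n=0$. They show that $\mu$ is carried by
functions of $y$ and has the positivity property. The energy inequality follows
from \eqref{bal2} and \eqref{conv}.

By Proposition \ref{strong}, every subsequence of $\|U_n\|^2$ has a further
subsequence which converges in $L^1$ after a change of probability space. Hence
the sequence $\|U_n\|^2$ is uniformly integrable. By \eqref{bound}, so is
$\|\zeta_n\|\,\|U_n\|$. Let $v_n=\bar\te_n$, and write \eqref{slow} as
\[
(v_n(t),c_j)=(v_n(0),c_j)+I^j_n(t)+(\overline W(t),c_j),\qquad
I_n^j(t)=\int_0^tF_n^j\,dr,
\]
where $F_n^j=a(\zeta_n,T_{c_j'}U_n)-(\py\te_n+J,c_j')$. For fixed $j$ the
processes $F_n^j$ are stationary and uniformly integrable. The increments of
$I_n^j$ over subintervals of $[0,T]$ of length $\delta$ are bounded by
$L\delta+\int_0^T|F_n^j|1_{\{|F_n^j|>L\}}dr$ for every $L$. So the laws of
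$I_n^j$ are tight on $C([0,\infty))$.

Along a subsequence, $(v_n,\overline W)$ thus converges in law in
$C([0,\infty);\R^\N\times L^2)$ to some $(v,\overline W)$. Each $v(t)$ has law
$\mu$, and $\overline W$ is a Wiener process for the filtration generated by
$(v,\overline W)$. The limit
\[
I^j(t)=(v(t)-v(0)-\overline W(t),c_j)
\]
of $I_n^j$ is continuous. It has locally finite variation, by Fatou's lemma and
the lower semicontinuity of the variation.

Fix $s<t$. Let $Z_n$ and $Z$ be the values at $(v_n,\overline W)$ and
$(v,\overline W)$ of a continuous function of the path on $[0,s]$, bounded by
$1$. With $\tau$ as in \S\ref{s4}, any limit in law of $(Z_n,\te_n(\tau))$ is
distributed as $(Z,v(\tau))$, since a function of $y$ with mean zero is
determined by its coefficients. Uniform integrability, \eqref{conv} and
\eqref{fluxlim} give
\begin{align*}
\E\big[Z\,(I^j(t)-I^j(s))\big]&=(t-s)\lim_n\E\big[Z_nF_n^j(\tau)\big]\\
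&=-\E\Big[Z\int_s^t\!\int_0^1\Gamma(w)\,c_j'\,dy\,dr\Big].
\end{align*}
Therefore $I^j(t)+\int_0^t\int_0^1\Gamma(w)c_j'\,dy\,dr$ is a continuous
martingale of locally finite variation. It vanishes, which is \eqref{weak}.
\end{proof}

The flux $\e/w$ is only known to be integrable, so the difference of two
solutions is not an admissible test function. We use instead a smoothing which
preserves positivity.

\begin{prop}\label{unique} (Uniqueness)\\
All stationary solutions of \eqref{limit} have the same law $\mu$, and they
satisfy $\E\int_0^1(w^2+Jw)\,dy=B$.
\end{prop}

\begin{proof}
Let $v_1,v_2$ be stationary solutions with laws $\mu_1,\mu_2$. By the
Yamada--Watanabe construction \cite[\S IV.1]{IW}, in which the solutions are made
conditionally independent given the noise, we may assume that they are defined
on the same filtered space and driven by the same Wiener process.

Let $P_\delta$ and $P_\delta^D$ be the Neumann and Dirichlet heat semigroups on
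$(0,1)$. Then $w_i^\delta:=\py P_\delta v_i=P_\delta^Dw_i\ge0$. By \eqref{weak},
$\sup_{t\le T}|(v_i(t),c_j)|$ almost surely grows at most linearly in $j$. So we
may apply It\^o's formula term by term to
\[
(P_\delta v_1,v_2)=\sum_je^{-\delta\pi^2j^2}(v_1,c_j)(v_2,c_j).
\]
After rearranging, we get
\begin{multline*}
\int_0^T\!\!\int_0^1\e\Big(\frac{w_2^\delta}{w_1}
+\frac{w_1^\delta}{w_2}\Big)dy\,dt+T\sum_k(P_\delta\bar\s_k,\bar\s_k)\\
=\int_0^T\big[(w_1+J,w_2^\delta)+(w_2+J,w_1^\delta)\big]dt
+\Big[(P_\delta v_1,v_2)\Big]_0^T+\mathcal M_T,
\end{multline*}
where $\mathcal M$ is a square integrable martingale. The right side is
integrable. The expectation of the boundary term is at most
$C_0=\E|v_1(0)|^2+\E|v_2(0)|^2$.

Take expectations and let $\delta\to0$ along a sequence for which
$w_i^\delta\to w_i$ almost everywhere, as well as in
$L^2(\Omega\times(0,T)\times(0,1))$. Fatou's lemma and the inequality
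$w_2/w_1+w_1/w_2\ge2$ yield
\[
2BT\le\E\int_0^T\!\!\int_0^1\big(2w_1w_2+Jw_1+Jw_2\big)\,dy\,dt+C_0.
\]
Equivalently,
\begin{equation}\label{contr}
\frac1T\,\E\int_0^T|w_1-w_2|^2dt
\le\sum_{i=1}^2\Big(\E\int_0^1(w_i^2+Jw_i)\,dy-B\Big)+\frac{C_0}T.
\end{equation}
Both terms of the sum are nonpositive by the energy inequality. Letting
$T\to\infty$ shows that they vanish. It also shows that
$\inf_t\E|w_1(t)-w_2(t)|^2=0$. Since $v_i(t)$ has law $\mu_i$ for every $t$, we
conclude that $\mu_1=\mu_2$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\nu>0$ and $J\in\R$, and suppose that Assumption A holds. There is exactly
one measure $\mu$ such that \eqref{limit} has a stationary solution with law
$\mu$. For $\ka\in(0,1]$, let $\mu_\ka$ be any stationary measure of
\eqref{eq1}--\eqref{eq3}. Then the following hold.
\begin{enumerate}
\item[(i)] As $\ka\to0$, $\mu_\ka$ converges weakly to $\delta_0\otimes\mu$ on
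$V\times\dot H^1(D)$, endowed with its norm topology.
\item[(ii)] The thermal and viscous dissipations satisfy
\[
\int|\nabla\te|^2d\mu_\ka\to\int|\py v|^2d\mu,\qquad
\frac\nu\ka\int|\nabla u|^2d\mu_\ka\to\int\!\!\int_0^1\frac\e{\py v}\,dy\,d\mu .
\]
\item[(iii)] For $\mu$-almost every $v$, one has $\py v>0$ almost everywhere.
Moreover $\int\py v\,d\mu\ge w_*$ almost everywhere, with $w_*$ given by
\eqref{wstar}.
\item[(iv)] If $\bar\s_k=0$ for all $k$, then $\mu$ is the Dirac mass at the
profile $v_*$ with mean zero and $\py v_*=w_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{apriori}, the temperature marginals of the $\mu_\ka$ are tight on
$\dot L^2(D)$. Propositions \ref{exist} and \ref{unique} show that $\mu$ exists
and is unique, and that it is their only limit point as $\ka\to0$.

Given $\ka_n\to0$, take a subsequence and its representation as in \S\ref{s4},
with $Z_n=0$. Then $v$ has law $\mu$. By \eqref{bal2}, \eqref{conv} and
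Proposition \ref{unique},
\[
\E|\nabla\te_n|^2=B-J\,\E\int_D\py\te_n\,dx
\longrightarrow B-J\,\E\int_0^1w\,dy=\E|w|^2.
\]
Hence $\te_n\to v$ strongly in $L^2(\Omega;\dot H^1)$, while
$u_n=\sqrt{\ka_n}\,U_n\to0$ in $L^2(\Omega;V)$. Together with \eqref{diss}, this
proves (i) and (ii).

The first part of (iii) is the positivity property. Taking expectations in
\eqref{weak} shows that all sine coefficients of the integrable function
$\E\,\Gamma(w)$ vanish. So by Jensen's inequality
\[
\E w+J=\e\,\E(w^{-1})\ge\e/\E w\quad\text{a.e.},
\]
that is, $\E w\ge w_*$.

Finally, $\Gamma(w_*)=0$, and $w_*$ is bounded and bounded away from zero.
If all $\bar\s_k$ vanish, then $\int_0^1(w_*^2+Jw_*)\,dy=\int_0^1\e\,dy=B$.
The constant process $v_*$ is then a stationary solution of \eqref{limit}, and
(iv) follows from uniqueness.
\end{proof}

\end{document}
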